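# Uniqueness and Instability of Plasmarings in 3+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary rotating lumps of plasma in 3+1 dimensions, which are dual to localized black objects in Scherk-Schwarz compactified $AdS_6$. For any causal and stable equation of state we prove that a connected lump is a ball or a ring. At given temperature and angular velocity there is either exactly one of each or none. We also prove that every ring, however thick, can increase its entropy at fixed energy and angular momentum by a two-lobed deformation. For the Scherk-Schwarz plasma we show that the inner edge of every ring moves slower than $1/\sqrt6$, and we find Saturns in thermal equilibrium. In the non-relativistic limit we obtain the uniqueness of Plateau's toroidal rotating drops.

## 1 Introduction

Large black holes localized in Scherk-Schwarz compactified $AdS_6$ are dual to lumps of deconfined plasma in 3+1 dimensions, held together by surface tension [1]. Lahiri and Minwalla [2] found rotating balls and rings of this plasma, corresponding to horizons of topology $S^4$ and $S^3\times S^1$. Bhardwaj and Bhattacharya [3] argued from a numerical scan that no other topology occurs. They computed the phase diagram at one energy and found a first order transition from the ball to the ring. They also noticed that infinitely thin rings obey a speed limit of $1/\sqrt6$.

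Later work gave a covariant variational principle and treated the Rayleigh-Plateau instability of straight tubes [4]. Thin rings were constructed perturbatively in various dimensions [5], and lobed instabilities of balls were found in 2+1 dimensions [6]. Thick rings in 3+1 dimensions have remained accessible only numerically.

More is known about incompressible Newtonian drops. Wente's symmetry theorem [7] excludes cavities. The existence of tori was proved by Gulliver [8] and extended by Hynd and McCuan [9]. The stability of spheroidal drops is studied in [10, 11, 12], and that of tori is studied numerically in [13]. Even in this simpler setting we know of no proof that the torus is unique, or that all tori are unstable.

In this paper we settle these questions without a thin ring approximation and without numerics. Our results are the following. The first three hold for any fluid with positive entropy density and sound speed $0<c_s^2\le1$.

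1. Every connected stationary rotating lump is a ball or a ring with no cavity.
2. At given temperature $T$ and angular velocity $\omega$ there is at most one ball and at most one ring, up to translation along the axis. **The ring exists if and only if the ball does**, and it has the larger grand potential.
3. **No ring is a local maximum of the entropy** at fixed energy and angular momentum. Neither is any pinched ball.
4. For the Scherk-Schwarz plasma, both solutions exist precisely when $T$ exceeds a threshold $T_*(\omega)$, at which they merge. The inner velocity of every ring obeys the sharp bound $v_i<1/\sqrt6$. In an explicit range of parameters the ball fits inside the ring and forms a Saturn.

The first result turns the scan of [3] into a theorem. The second gives the complete phase diagram in the $(T,\omega)$ plane. The third shows that the transition found in [3] leads to an unstable phase at every energy.

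The paper is arranged as follows. In §2 we recall the equilibrium equations, and in §3 we prove the first result. In §4 we prove uniqueness and existence, and treat the pinched limit, the speed limit and Newtonian drops. In §5 we study stability and Saturns. In §6 we compare with flat space.

## 2 Review

The fluid has pressure $P(\mathcal T)$, smooth for $\mathcal T>0$. Its entropy density is $s=dP/d\mathcal T>0$, and its energy density is given by $\rho+P=s\mathcal T$. We assume $0<c_s^2\le1$, where $c_s^{-2}=d\ln s/d\ln\mathcal T$. The surface tension $\sigma$ is constant. The Scherk-Schwarz plasma has

$$P=\lambda\mathcal T^5-\rho_0 , \tag{2.1}$$

which vanishes at $T_c=(\rho_0/\lambda)^{1/5}$. For this plasma we write $k=(T/T_c)^5$ and $\tilde\omega=\sigma\omega/\rho_0$, as in [3].

A flow without dissipation rotates rigidly, with local temperature $\mathcal T=\gamma T$ [4, 5]. Here $\gamma=(1-v^2)^{-1/2}$ and $v=\omega r$, in cylindrical coordinates $(r,\phi,z)$. We take $\omega>0$. A lump is a bounded connected region with smooth boundary, lying strictly inside the light cylinder $r=1/\omega$. It is stationary if it is time independent, which forces it to be axisymmetric.

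The grand potential of any rigidly rotating region, axisymmetric or not, is [4]

$$\mathcal F=E-TS-\omega L=\sigma\oint\sqrt{1-v_n^2}\;dA-\int P\,dV, \tag{2.2}$$

where $v_n$ is the normal velocity of the surface. At fixed shape, $S=-\partial_T\mathcal F$ and $L=-\partial_\omega\mathcal F$. Equilibria are the shapes that extremize $\mathcal F$.

Let us set

$$p=\frac{P(\gamma T)}{\sigma},\qquad x=\frac{r^2}2,\qquad G(r)=\int_0^r p\,r\,dr .$$

Since $s\mathcal T^3$ increases with $\mathcal T$,

$$p_x=\frac{\omega^2\gamma^2(\rho+P)}{\sigma}=\frac{\omega^2s\mathcal T^3}{\sigma T^2}>0,\qquad p_{xx}\ge0 . \tag{2.3}$$

Causality makes $P$ grow at least like $\mathcal T^2$, so $G\to\infty$ at the light cylinder.

Primes will denote $d/dr$. By (2.3), $rp$ is strictly convex, and it vanishes at $r=0$. Hence $(G-r)'$ has a single zero, which is simple, and $(G+r)'$ has at most two zeros. The function $G$ either increases, or first decreases and then increases.

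We parametrize the profile curve in the $(r,z)$ half plane by arc length $\ell$, and write a dot for $d/d\ell$. The normal pointing out of the fluid is $n=(\sin\psi,\cos\psi)$ and the tangent is $e=(\cos\psi,-\sin\psi)$. With $u=\sin\psi$ and $\kappa=\dot\psi$, the equilibrium equation and its first integral [2] are

$$\kappa+\frac ur=p,\qquad u=\frac{G(r)-c}{r}. \tag{2.4}$$

The constant $c$ vanishes if the curve meets the axis. Regarding $u$ as a function of $r$, we have $\kappa=u'$. Where $\cos\psi>0$ the slope is

$$\frac{dz}{dr}=-\tau(u),\qquad \tau(u)=\frac{u}{\sqrt{1-u^2}} .$$

A compact profile can reach $|u|=1$ only where $u'\neq0$. Otherwise the vertical line through that point would solve (2.4) with the same initial data. At such a point the curve therefore turns around and continues as its own mirror image.

## 3 Absence of other configurations

Consider first the outer boundary of a lump. At its outermost point $u=+1$.

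**Ball.** If the boundary meets the axis, then $c=0$. The curve turns at the unique positive root $r_b$ of $G=r$, and it must have $u>-1$ before that. Since $G$ changes sign at most once, the height $\int_r^{r_b}\tau\,dr$ is positive on $[0,r_b)$ exactly when it is positive on the axis. So there is at most one ball, and it exists if and only if

$$G+r>0\ \text{ for all } r>0,\qquad\text{and}\qquad h_0\equiv\int_0^{r_b}\tau(G/r)\,dr>0 . \tag{3.1}$$

It is pinched when $P(T)<0$.

**Ring.** If the boundary avoids the axis, it runs between an inner radius $r_i$ with $u=-1$ and an outer radius $r_o$ with $u=+1$. Beyond $r_o$ we have $G-r>c$. Thus $r_i(c)$ is the largest root of $G+r=c$, and $r_o(c)$ is the unique root of $G-r=c$ beyond it. Since $r_i$ must be a simple root, we need

$$c>c_0\equiv\inf_{r>0}(G+r).$$

The curve closes if and only if

$$\Delta(c)\equiv\int_{r_i}^{r_o}\tau\!\left(\frac{G-c}{r}\right)dr=0 . \tag{3.2}$$

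The function $u$ changes sign exactly once on $(r_i,r_o)$. So a closed curve is automatically embedded, and horizontal lines cut its interior $D$ in intervals.

Any further boundary component would enclose a cavity, which must be toroidal or spherical.

Suppose a toroidal cavity has cross section $D$. Multiply the first equation of (2.4) by $u$ and integrate around the curve. We have $\oint\kappa u\,d\ell=\oint\sin\psi\,d\psi=0$, and $n$ points into $D$, so

$$\oint\frac{u^2}{r}\,d\ell=\oint p\,u\,d\ell=-\iint_Dp'\,dr\,dz .$$

The two sides have opposite signs, so there is no such cavity.

A spherical cavity has $c=0$, and $u=-1$ at its outermost point. Hence $G+r=0$ there. But the outer boundary then encloses part of the axis and is a ball, which contradicts (3.1). This recovers the exclusion of the hollow ball in [2], and completes the proof of the first result.

## 4 Analytical Results

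It remains to count the zeros of $\Delta$. We will show that $d\Delta/dc<0$ at every one of them.

### 4.1 The closure condition and the second variation

Consider functionals of the form

$$I[D]=\oint\mu(r)\,d\ell-\iint_Dw(r)\,dr\,dz,\qquad\mu>0 . \tag{4.1}$$

Their critical curves obey $\mu u=\int w\,dr-c$, and we define $\Delta(c)$ from this $u$ as in (3.2). The physical case is $\mu=r$, $w=rp$, for which $\mathcal F=2\pi\sigma I$. A second choice will be used in §4.6.

For a normal displacement $f$, the second variation has the form

$$Q[f]=\oint(\dot f^2-Vf^2)\,\mu\,d\ell . \tag{4.2}$$

In the physical case $V=\kappa^2+u^2/r^2+up'$ (see for example [14]). The normal velocity of any family of critical curves solves the Jacobi equation $\frac{d}{d\ell}(\mu\dot f)+\mu Vf=0$.

**Lemma.** *Suppose that at a ring $Q$ is negative definite on a two dimensional space of displacements that are even in $z$. Then $d\Delta/dc<0$ there.*

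The proof is a Sturm comparison of a standard kind. We work on the upper half of the profile, from the inner equator $\ell=0$ to the outer equator $\ell=\ell_o$. Let $Q_{1/2}$ be the integral (4.2) over this half.

Vertical translation gives the Jacobi field $J=\cos\psi$. It is positive in the interior and has simple zeros at the two ends. For any $f_0$ vanishing at both ends, integration by parts gives

$$Q_{1/2}[f_0]=\int_0^{\ell_o}\mu J^2\Big(\frac{d}{d\ell}\frac{f_0}{J}\Big)^2d\ell\ \ge0 . \tag{4.3}$$

Now vary $c$, letting the curve run from $(r_i(c),0)$ to $(r_o(c),-\Delta(c))$. Write its velocity as $\chi n+\eta e$, so that $\chi$ is a Jacobi field. Both radii change at the rate $1/(\mu\kappa)$. Therefore

$$\chi(0)=-\frac1{\mu\kappa}\Big|_{r_i},\qquad \chi(\ell_o)=\frac1{\mu\kappa}\Big|_{r_o},\qquad\eta(0)=0,\qquad\eta(\ell_o)=\frac{d\Delta}{dc}.$$

The angle $\psi$ changes at the rate $\kappa\eta-\dot\chi$, and this vanishes at both ends. Hence

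$$Q_{1/2}[\chi]=\big[\mu\chi\dot\chi\big]_0^{\ell_o}=\frac{d\Delta}{dc} .$$

Any two dimensional space contains some $f\ne0$ whose pair of end values is a multiple of that of $\chi$. Write $f=b\chi+f_0$, with $f_0$ vanishing at both ends. The cross term $[\mu\dot\chi f_0]_0^{\ell_o}$ is zero, so by (4.3)

$$0>Q_{1/2}[f]\ge b^2\,\frac{d\Delta}{dc}.$$

This proves the lemma.

### 4.2 The two negative modes of a ring

We now construct the required space for an arbitrary ring. The main step is to use affine maps of $x=r^2/2$, the variable in which the pressure is convex. Define

$$\mathcal A=\oint r\,d\ell,\qquad N=\oint u^2r\,d\ell,\qquad Y=\oint\frac{u^2}{r}\,d\ell,$$

$$\Pi_0=\iint_Dp\,dx\,dz,\qquad\Pi_1=\iint_Dx\,p_x\,dx\,dz,\qquad\Pi_2=\iint_Dp_x\,dx\,dz .$$

Consider the maps

$$x\to A(x+B),\qquad z\to Cz,$$

with $(A,B,C)$ near $(1,0,1)$. The element $r\,d\ell=\sqrt{dx^2+2x\,dz^2}$ is multiplied by $\sqrt X$, where

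$$X=A^2(1-u^2)+AC^2u^2\Big(1+\frac Bx\Big).$$

We bound the surface term of $I$ using $\sqrt X\le\frac12(A+X/A)$. We bound the volume term using the fact that $p(x)$ lies above its tangent lines. This gives $I\le\hat I$, with

$$\hat I=A\Big(\mathcal A-\frac N2\Big)+C^2\Big(\frac N2+BY\Big)-AC\big[\Pi_0+(A-1)\Pi_1+AB\,\Pi_2\big]. \tag{4.4}$$

Equality holds at $(1,0,1)$, where $I$ is stationary. So $\hat I$ is stationary there too, and its Hessian bounds that of $I$ from above. Stationarity in $B$, $C$ and $A$ gives

$$\Pi_2=Y,\qquad\Pi_0=N,\qquad\Pi_1=\mathcal A-\tfrac32N . \tag{4.5}$$

Put $A=1+a$ and $C=1+d$. Using (4.5), the quadratic part of (4.4) is

$$\hat I_2=(d-2a)\big(\tfrac12Nd+YB\big)-a(a+d)\,\Pi_1 .$$

Since $Y>0$, we may choose $B$ so that $\frac12Nd+YB=(3a-d)\Pi_1$. On this plane

$$\hat I_2=-\Pi_1\big[3a^2+(d-2a)^2\big] . \tag{4.6}$$

This is negative definite, because $\Pi_1>0$ by (2.3). The normal components of these deformations are even in $z$, and $Q\le2\hat I_2$ on them. They therefore span a two dimensional negative space, and the lemma gives

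$$\frac{d\Delta}{dc}<0\quad\text{whenever}\quad\Delta=0 . \tag{4.7}$$

### 4.3 Uniqueness and existence of the ring

The function $\Delta$ is smooth for $c>c_0$, with one possible exception. If $(G+r)'$ has zeros, let $r_1$ be the largest and put $c_1=G(r_1)+r_1$. At $c=c_1$ the function $1+u$ vanishes at $r_1$ to second order or higher, so the negative part of (3.2) diverges. The positive part stays bounded. By Fatou's lemma, $\Delta\to-\infty$ as $c\to c_1$ from either side.

Thus $\Delta$ is continuous as a function with values in $[-\infty,\infty)$. By (4.7) it has at most one zero $c_*$, and if this exists then $\Delta>0$ on $(c_0,c_*)$ and $\Delta<0$ beyond. **The ring is therefore unique.**

To decide when it exists, we examine $c\downarrow c_0$. Suppose first that $G+r\le0$ for some $r>0$. Then $c_0=c_1$, so $\Delta\to-\infty$ in this limit and there is no ring. By (3.1) there is no ball either.

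Otherwise $c_0=0$, and $r_i=c+O(c^2)$ for small $c$. We claim that

$$\lim_{c\downarrow0}\Delta(c)=h_0,\qquad\Delta(c)\le h_0-c\ln(1/c)+O(c). \tag{4.8}$$

Choose a small $\delta$ such that $|rp|\le\frac12$ on $[0,\delta]$. The part of (3.2) with $r>\delta$ is smooth in $c$ at $c=0$.

On $(r_i,\delta)$ we have $1+u\ge(r-r_i)/2r$ and $u\le\frac12$. Hence $|\tau|\le2\sqrt{r/(r-r_i)}$, and this interval contributes at most $4\delta$ in absolute value. Since $\delta$ is arbitrary, the limit in (4.8) follows.

For the inequality, note that $d\tau/du\ge1$. On the same interval this gives $\tau(u)\le\tau(G/r)-c/r$, and integrating yields the logarithm.

If $h_0\le0$, then (4.8) makes $\Delta$ negative for small $c$, and there is no ring.

If $h_0>0$, consider

$$W(c)=\int_{r_i}^{r_o}\sqrt{r^2-(G-c)^2}\,dr>0,\qquad\frac{dW}{dc}=\Delta .$$

Were there no ring, $\Delta$ would be positive for all $c>0$, and $W$ would increase. But as $c\to\infty$ both radii approach the light cylinder, so $W\le r_o(r_o-r_i)\to0$. Hence a ring exists.

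Comparing with (3.1), **the ring exists exactly when the ball does.** It has $c_*>0$, and by (4.7) it depends smoothly on $T$ and $\omega$.

Finally, insert $rp=(ru)'$ in (4.1) and integrate by parts. This gives $I=2W(c_*)$ for the ring and $I=2W(0)$ for the ball. Therefore

$$\mathcal F_{\rm ring}-\mathcal F_{\rm ball}=4\pi\sigma\int_0^{c_*}\Delta\,dc>0 , \tag{4.9}$$

which completes the proof of the second result.

### 4.4 The pinched limit

We now take the plasma (2.1) and locate the region where (3.1) holds. Fix $\omega$, let $u=G/r$, and set $U(\xi)=u(\xi r_b)$ for $0<\xi<1$. The conditions (3.1) become

$$U>-1,\qquad\int_0^1\tau(U)\,d\xi>0. \tag{4.10}$$

Using $u(r_b)=1$ to compute $\partial_Tr_b$, we find

$$\partial_TU=\partial_Tu\,\Big[1-\frac{R(r)}{R(r_b)}\Big],\qquad R\equiv\frac{ru'}{T\partial_Tu}=\frac{\int_0^r\big[P+\gamma^2v^2(\rho+P)\big]\,r\,dr}{\int_0^r(\rho+P)\,r\,dr}.$$

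Here $\partial_Tu>0$ and $R(r_b)>0$. The function $R$ is a running average of

$$\frac{P}{\rho+P}+\gamma^2v^2=\frac15\Big(1-\frac1{k\gamma^5}\Big)+\gamma^2v^2 ,$$

which increases with $r$. So $R$ increases with $r$, and $\partial_TU>0$.

The conditions (4.10) are therefore preserved when $T$ is raised. They are open conditions, and they hold at $T_c$, where $U>0$. They fail for small $T$, because $U$ decreases to a negative function as $T\to0$. Consequently balls and rings exist exactly for

$$T>T_*(\omega),\qquad\text{where}\quad0<T_*(\omega)<T_c .$$

At $T_*$ the function $U$ cannot touch $-1$, since the integral in (4.10) would then tend to $-\infty$. So $h_0=0$ there. By §4.3, $\Delta(c)<0$ for every $c>0$ at this temperature, and it follows that $c_*\to0$ as $T\downarrow T_*$. The hole of the ring closes exactly when the ball pinches through.

The moduli space thus consists of two copies of the region $T>T_*(\omega)$, joined along their boundary. The thick and thin rings of [3], which share $E$ and $L$, are different points of a single sheet.

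### 4.5 The speed limit

From the definitions, $r_i^2Y<N<r_o^2Y$. By (4.5) and (2.3), every ring therefore satisfies

$$v_i^2<\frac{\int P\,dV}{\int\gamma^2(\rho+P)\,dV}<v_o^2 . \tag{4.11}$$

For the plasma (2.1) we have $P<\frac15(\rho+P)$, and $\gamma\ge\gamma_i$ throughout the ring. So $\gamma_i^2v_i^2<\frac15$, that is,

$$v_i<\frac1{\sqrt6}. \tag{4.12}$$

To see that this is sharp, take $k>1$. Then $P\ge\frac15(1-1/k)(\rho+P)$, and (4.11) gives $v_o^2>(k-1)/(6k-1)$. Moreover,

$$r_o+r_i=G(r_o)-G(r_i)\ge\tfrac12p(r_i)(r_o^2-r_i^2),$$

so that

$$r_o-r_i\le\frac{2}{p(r_i)}\le\frac2{p(0)} . \tag{4.13}$$

Combining these bounds,

$$v_i>\sqrt{\frac{k-1}{6k-1}}-\frac{2\tilde\omega}{k-1}, \tag{4.14}$$

and the right hand side tends to $1/\sqrt6$ as $k\to\infty$.

The bound was proposed in [3] for the mean velocity $\frac12(v_i+v_o)$ of thin rings. In that form it does not extend to thick rings. At $k=1$ and $\tilde\omega\to\infty$, the equation $G(r_b)=r_b$ forces $\omega r_b\to1$. Since $r_o>r_b$, the mean velocity then exceeds $1/\sqrt6$. Both this limit and $k\to\infty$ lie outside the regime in which the fluid describes gravity.

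### 4.6 The non-relativistic limit

An incompressible Newtonian drop has

$$p=2\beta+4\alpha r^2,\qquad u=\alpha r^3+\beta r-\frac cr ,$$

with $\alpha>0$ fixed by the rotation. This pressure is linear and increasing in $x$, and $W\to0$ at large $c$ by (4.13). So §3 and §§4.1–4.3 apply unchanged. The argument of §4.4 also applies, with $T\partial_T$ replaced by $\partial_\beta$ and $R=3\alpha r^2+\beta$. There is thus exactly one torus for each $\beta$ above a threshold $\beta_*<0$, and none otherwise.

The existence theorems of [8, 9] label tori by $c$ instead. We now prove uniqueness in that label as well.

The same curves are critical for (4.1) with $\mu=1/r$ and $w=2\alpha r+2c/r^3$. For this functional $-\beta$ is the constant of integration. Let $m_j=\iint_Dr^j\,dr\,dz$. Under $(r,z)\to(1+a)(r+B,z)$ we have

$$I=\oint\frac{d\ell}{r+B}-2\alpha(1+a)^3(m_1+Bm_0)-\frac{2c}{1+a}\iint_D\frac{dr\,dz}{(r+B)^3}.$$

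Stationarity in $a$, and under $r\to r+\epsilon/r$, gives respectively

$$3\alpha m_1=c\,m_{-3},\qquad\oint\frac{2-u^2}{r^3}\,d\ell=8c\,m_{-5}. \tag{4.15}$$

The quadratic part $I_2$ of $I$ is then given by

$$-I_2=4c\,m_{-3}\,a^2+6(\alpha m_0+c\,m_{-4})\,aB+\Big(12c\,m_{-5}-\oint\frac{d\ell}{r^3}\Big)B^2 .$$

By (4.15), the coefficient of $B^2$ exceeds $4c\,m_{-5}$. The moments $m_j$ are log-convex in $j$, so $m_{-3}m_0\le m_{-4}m_1$ and $m_{-4}^2\le m_{-3}m_{-5}$. The first inequality and (4.15) bound the coefficient of $aB$ by $8c\,m_{-4}$. The second then shows that $I_2$ is negative definite.

The lemma now gives $\partial_\beta\Delta>0$ at every torus. Together with (4.7), this shows that $c_*(\beta)$ is strictly increasing.

We know that $c_*\to0$ as $\beta\downarrow\beta_*$. For $\beta>0$ we have $r_o^2>\Pi_0/\Pi_2>\beta/4\alpha$, $\;r_o-r_i\le1/\beta$ and $c_*=G(r_i)+r_i>r_i$. So $c_*\to\infty$ as $\beta\to\infty$. Hence **there is exactly one embedded rotating torus of revolution for each $c>0$, and none for $c\le0$.**

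## 5 Thermodynamics

We return to a general relativistic equation of state and study stability at fixed $E$ and $L$.

### 5.1 Entropy and lobed deformations

Displace the surface normally by $\epsilon f(\ell)\cos2\phi$, with $f$ even in $z$. By symmetry this generates no momentum and does not move the centre of energy. To leading order $v_n=\pm2\epsilon\omega f\sin2\phi$. At fixed $T$ and $\omega$, the potential (2.2) changes by $\frac\pi2\sigma\epsilon^2Q_2[f]+o(\epsilon^2)$, where

$$Q_2[f]=Q[f]+4\oint\Big(\frac1{r^2}-\omega^2\Big)f^2\,r\,d\ell .$$

The charges $E$ and $L$ change only at order $\epsilon^2$, and we can restore them by adjusting $T$ and $\omega$. Indeed, at fixed axisymmetric shape, $(S,L)$ is the gradient of $\int P\,dV$ with respect to $(T,\omega)$. The Hessian of the integrand $P(\gamma T)$ has $\partial_T^2P>0$ and determinant

$$s^2r^2\gamma^6\,(c_s^{-2}-v^2)>0\qquad(r>0),$$

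so it is positive definite. Since $dE=T\,dS+\omega\,dL$ at fixed shape, the map $(T,\omega)\mapsto(E,L)$ is locally invertible.

The adjustments of $T$ and $\omega$ cancel at leading order in $E=\mathcal F+TS+\omega L$. At fixed $E$ and $L$ we are left with

$$\delta S=-\frac{\pi\sigma}{2T}\,\epsilon^2\,Q_2[f]+o(\epsilon^2). \tag{5.1}$$

It is therefore enough to find one $f$ with $Q_2[f]<0$. We may allow $f$ to have corners, since smoothing them preserves a strict inequality.

Equation (2.4) gives $(r\kappa)'=rp'+u/r$. Together with $\dot u=\kappa\cos\psi$, this yields

$$\frac1r\frac{d}{d\ell}(r\dot u)+Vu=p'+\frac u{r^2}.$$

For $f=g(r)\,u$ with $g>0$, we integrate by parts and drop the negative $\omega^2$ term to get

$$Q_2[gu]<\oint\Big[g'^2u^2(1-u^2)+\frac{3g^2u^2}{r^2}-g^2up'\Big]r\,d\ell . \tag{5.2}$$

The same holds with $u$ replaced by $u_+=\max(u,0)$, because the boundary terms vanish where $u=0$.

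### 5.2 Plasma balls

Suppose $P(T)\le0$, which includes all pinched balls. By (2.3),

$$ru=G\le x\,p(0)+\tfrac12x^2p_x\le\tfrac18r^3p' .$$

So $p'\ge8u/r^2$, and (5.2) with $g=1$ gives

$$Q_2[u_+]<-5\oint\frac{u_+^2}{r}\,d\ell<0 .$$

None of these balls is a local maximum of the entropy.

### 5.3 Plasma rings

For rings we use two trial functions and show that at least one of them always works. Let the subscripts $+$ and $-$ denote the contributions of the outer arc ($u>0$) and the inner arc ($u<0$). At height $z$ the ring occupies $x_-(z)<x<x_+(z)$.

The first trial function is $u_+$. By convexity and (4.5),

$$\int_+up'\,r\,d\ell=\int2x_+\,p_x(x_+)\,dz\ge2\int\big[p(x_+)-p(x_-)\big]dz=2\Pi_2=2Y .$$

Hence (5.2) gives

$$Q_2[u_+]<3Y_+-2Y=Y_+-2Y_- . \tag{5.3}$$

The second is $ru$, the elliptical strain that Chandrasekhar used for spheroidal drops [10]. By the divergence theorem, (2.3) and (4.5),

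$$\oint r^3p'u\,d\ell=\iint_D\partial_x(4x^2p_x)\,dx\,dz\ge8\Pi_1=8\mathcal A-12N .$$

The first two terms of (5.2) contribute at most $4N$, so

$$Q_2[ru]<-8(\mathcal A-2N). \tag{5.4}$$

If $2Y_-\ge Y_+$, then (5.3) is negative and we are done. Suppose instead that $2Y_-<Y_+$. Let

$$H=\int_+u\,d\ell=\int_-|u|\,d\ell$$

be the total height of the ring. The function $u/r$ increases with $r$, because

$$r^3\Big(\frac ur\Big)'=2c_*+\int_0^rr^2p'\,dr>0 .$$

Thus $u/r\le1/r_o$. This gives $Y_+\le H/r_o$, and hence $Y_-<H/2r_o$.

On the inner arc, the Cauchy-Schwarz inequality and $r<r_o$ give

$$\mathcal A_-\ge\frac{H^2}{Y_-}>2r_oH,\qquad N_-\le r_o^2Y_-<\tfrac12r_oH .$$

On the outer arc, $N_+\le\mathcal A_+$ and $N_+\le r_oH$. Therefore

$$\mathcal A-2N=(\mathcal A_--2N_-)+(\mathcal A_+-N_+)-N_+>r_oH+0-r_oH=0 ,$$

and (5.4) is negative.

In both cases (5.1) gives $\delta S>0$, which proves the third result. The $\omega^2$ term of $Q_2$ was not needed, so $Q_2$ is also negative for some displacement of every Newtonian torus.

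### 5.4 Plasma Saturns

Disjoint lumps do not interact in the fluid approximation. In thermal equilibrium they share their axis, $T$ and $\omega$. By the second result, each is then a vertical translate of one ball or of one ring.

If the lumps also share an equatorial plane, the only composite configuration is a single Saturn, which exists if and only if $r_b<r_i$. In particular, two concentric coplanar rings are never in equilibrium.

For the plasma (2.1) with $k>1$, the equation $G(r_b)=r_b$ gives $\omega r_b\le2\tilde\omega/(k-1)$. Comparing with (4.14), the Saturn exists whenever

$$\tilde\omega\le\frac{(k-1)^{3/2}}{4\sqrt{6k-1}} . \tag{5.5}$$

This range includes $\tilde\omega\ll(k-1)^{3/2}\ll1$, where the fluid description is reliable. The Saturn inherits the instability of its ring.

## 6 Comparison with flat space

In six flat dimensions, Emparan and collaborators [15] proposed an infinite sequence of bumpy black holes. These branch off the Myers-Perry family and connect it to rings and Saturns. The first few branches were later constructed numerically [16].

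Our classification shows that the plasma has nothing of this kind. The ball is unique, so no axisymmetric branch leaves it except at the pinch. Its height has no local minimum away from the axis, so it cannot pinch off along a circle to form a Saturn. The comparison made in [3] therefore misses no connected branch on the plasma side.

There are also similarities. Saturns in thermal equilibrium are expected in six flat dimensions [15], and (5.5) provides their counterparts. By contrast, Evslin and Krishnan found none for the plasma in 2+1 dimensions [17]. The instability of all plasmarings parallels the numerical finding that singly spinning neutral black rings in five flat dimensions are unstable [18].

## 7 Discussion

The stationary rotating lumps in 3+1 dimensions form exactly two sheets over one region of the $(T,\omega)$ plane. Only balls with positive pressure on the axis can be local maxima of the entropy. The crossing of entropies found in [3] is a crossing of stationary branches, and it does not produce a stable ring phase.

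These statements are exact for a fluid with a sharp wall of constant tension. They are predictions for gravity only when the lump and its radii of curvature are much larger than $\sigma/\rho_0$. That condition fails very close to the pinch.

We have not counted the solutions at fixed $E$ and $L$. The statement that the ring branch has just one fold in the entropy diagram still rests on the numerics of [3]. Also, the instability we have proved is thermodynamic: it exhibits nearby states with the same charges and more entropy. Its growth rate and its end point would require a study of the time dependent viscous equations.
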